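\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Velocity Exponents of Anisotropic Depinning in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the velocity $v$ of an interface driven by a force $F$ through an anisotropic random medium, for the lattice model of Tang, Kardar, and Dhar in any dimension. At every slope, including the hard direction, $v\geq (F-F_c)/(1-F_c)$, so that the velocity exponent obeys $\theta\leq1$. For tilted interfaces there is a matching upper bound, up to one logarithm, and hence $\theta=1$ exactly. At threshold, disturbances of a tilted interface travel ballistically, and its width grows no faster than $\sqrt t\,\ln t$. The proofs use neither a scaling hypothesis nor a mapping to a growth equation.
\end{abstract}
\maketitle

An interface in a disordered medium, such as a domain wall or a wetting front, moves only if the driving force exceeds a threshold $F_c$. Just above it the velocity is expected to behave as $v\sim(F-F_c)^\theta$. In anisotropic media this transition is described by lattice models in which the interface is stopped by a spanning surface of blocking sites~\cite{DPD}. For interface dimension $d=1$ this surface is a directed percolation path. For $d\geq2$ there is no such reduction, and the exponents come from simulations~\cite{ABMS,Num} and approximate renormalization~\cite{MW}.

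Tang, Kardar, and Dhar~\cite{TKD} (TKD) recognized that the threshold in these models depends on the mean slope ${\bf s}$. For the hard direction ${\bf s}=0$ they proposed scaling relations, but had no analytical result for the exponents. For ${\bf s}\neq0$ they pictured the motion as a train of fronts running downhill at constant speed. This led them to predict $z_\parallel=1$ and $\theta=1$, with roughness exponents inherited from the Kardar-Parisi-Zhang (KPZ) equation~\cite{KPZ} in $d-1$ dimensions. The picture is supported by simulations~\cite{TKD,Goh} and, in $d=1$, by solvable models~\cite{Solv} and results on the edge of a directed percolation cluster~\cite{Durrett,Kuczek}. However, it assumes that the fronts are ballistic, and that $F_c({\bf s})$ has a finite nonzero derivative.

Rigorous work in general $d$ has mostly concerned the pinned surface~\cite{Lip}, including the tilted one~\cite{DSW}. Positive speed is known under finite-size criteria~\cite{BT,FI}, which Bodineau and Teixeira verified up to the threshold for a model with $d=1$. There are also shape theorems for the related orthant models, in restricted ranges of the parameter~\cite{Orth}. These results do not say how $v$ vanishes. Here we derive a differential inequality that bounds $v$ from below at {\it all} slopes, and complement it with an upper bound for tilted interfaces. To our knowledge, this gives the first proof of a bound on $\theta$ in the hard direction, and the first proof that $\theta=1$ for tilted interfaces in arbitrary dimension.

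We study the TKD automaton on the infinite lattice. Each site ${\bf r}=({\bf x},h)\in\mathbb Z^d\times\mathbb Z$ is {\it open} with probability $F$, independently. At each time step, $h({\bf x},t)$ increases by one if the site $({\bf x},h({\bf x},t))$ is open, or if a neighboring column is higher by at least two. Initially $h({\bf x},0)=\lfloor{\bf s}\cdot{\bf x}\rfloor$ with $|{\bf s}|\leq1$, where $|\cdot|$ is the maximum norm. We show below that $h({\bf x},t)/t$ converges in probability to a constant $v(F,{\bf s})$, which vanishes precisely for $F\leq F_c({\bf s})$. The following results hold for every $d\geq1$.

{\bf (1)} At every slope, $(1-v)/(1-F)$ is a nonincreasing function of $F$ on $(F_c({\bf s}),1)$, and
\begin{equation}
v(F,{\bf s})\geq\frac{F-F_c({\bf s})}{1-F_c({\bf s})}.
\label{lower}
\end{equation}

{\bf (2)} If $0<|{\bf s}|<1$ and $\delta=F-F_c({\bf s})>0$ is small, then
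\begin{equation}
v(F,{\bf s})\leq C\,\delta\ln(1/\delta).
\label{upper}
\end{equation}
Thus $\ln v/\ln\delta\to1$. For each direction of tilt, the logarithm can be dropped unless $F_c({\bf s})$ lies in a set of measure zero.

{\bf (3)} For the same slopes at $F=F_c({\bf s})$, disturbances move downhill ballistically, and the width is $O(\sqrt t\ln t)$. The response to a small excess tilt $\epsilon>0$ is linear:
\begin{equation}
c\,\epsilon\leq v\bigl(F_c({\bf s}),(1+\epsilon){\bf s}\bigr)\leq\epsilon .
\label{tilt}
\end{equation}
Here $c$ and $C$ are positive constants depending only on $d$ and ${\bf s}$, and $C$ may change from line to line.

We use the resistor-diode representation~\cite{DBP,TKD,Lip}, keeping track of time. An open site ${\bf r}$ has an {\it up bond} to ${\bf r}+{\bf e}$, where ${\bf e}=(0,1)$. Every site $({\bf x},h)$ has {\it diodes} to the sites $({\bf y},h-1)$ with $\|{\bf y}-{\bf x}\|_1\leq1$. A path follows up bonds and diodes, and a site is wet if it is on or below the interface. The automaton keeps neighboring heights within two of each other. Consequently, one update wets exactly those dry sites that are one step away from a wet site. The wet region at time $t$ therefore consists of the sites reachable from the initial region in at most $t$ steps.

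Define the {\it level} $\ell({\bf r})=h+{\bf s}\cdot{\bf x}$. Let $M_t$ be the highest level reachable from the origin in at most $t$ steps. Then $M_0=0$ and $0\leq M_{t+1}-M_t\leq1$. The map $({\bf y},k)\mapsto({\bf y}-{\bf x},n-k)$, combined with reversal of all bonds, preserves the law of the network. It turns the event $h({\bf x},t)\geq n$ into $M_t\geq n-{\bf s}\cdot{\bf x}$. Hence
\begin{equation}
h({\bf x},t)\ \text{has the law of}\ \lfloor{\bf s}\cdot{\bf x}+M_t\rfloor .
\label{dual}
\end{equation}

Three standard tools are needed~\cite{Tools}. Russo's formula states that, for a function $X$ of finitely many sites,
\begin{equation}
\frac{d\langle X\rangle}{dF}=\sum_{\bf r}\frac{\langle X^{\bf r}-X\rangle}{1-F}
=\sum_{\bf r}\frac{\langle X-X_{\bf r}\rangle}{F},
\label{russo}
\end{equation}
where $X^{\bf r}$ and $X_{\bf r}$ are its values with ${\bf r}$ forced open and closed. The van den Berg--Kesten (BK) inequality concerns increasing events that depend on finitely many sites. The probability that they are all guaranteed by disjoint sets of open sites is at most the product of their probabilities. Azuma's inequality states that a martingale with $n$ increments, each bounded by $b$, exceeds its mean by $y$ with probability at most $e^{-y^2/2nb^2}$.

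We first show that the velocity exists. Many sites may be unreachable, so we argue directly instead of using the subadditive ergodic theorem. A {\it move} is a displacement ${\bf r}$, and a {\it timed move} $({\bf r},t)$ is a displacement made in at most $t$ steps. The next four paragraphs apply to both kinds.

Moves that need only diodes are called {\it free}. They are the lattice points of the cone $\|{\bf x}\|_1\leq-h$, or $\|{\bf x}\|_1\leq-h\leq t$, which has nonempty interior. Thus an uncertainty $\rho L$ in either endpoint of a move can be removed by adding a free move of size $O(\rho L)$. Let $\Gamma$ be the set of vectors $g$ with the following property: for every $\rho>0$, with probability tending to one as $L\to\infty$, some path from the origin makes a move within $\rho L$ of $Lg$ while staying within radius $(|g|+\rho)L$. This is a closed cone containing the free moves. By the remark just made, each $g\in\Gamma$ has deterministic lattice moves $g_L=Lg+o(L)$ that are available within radius $(|g|+1)L$ with probability tending to one. We claim a strong converse. {\it If, along some sequence $L\to\infty$, moves $w_L=Lw+o(L)$ are available within radius $RL$ with probability at least $p>0$, then $w\in\Gamma$.} We may assume that $w$ has a nonzero spatial part, since otherwise it lies in the free cone. Fix a free move $f$ whose spatial part is linearly independent of that of $w$.

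Suppose first that $w_L$ is unavailable with probability $\epsilon_L\to0$. Fix a large integer $L$ and perform $n$ rounds. In each, make the move $w_L$ if it is available from the current position, and the move $Lf$ otherwise. Positions $j$ rounds apart are at distance at least $\kappa jL$, with $\kappa>0$ independent of $L$. Rounds at least $J=\lceil3R/\kappa\rceil$ apart therefore examine disjoint boxes. Summing over patterns of success and failure, the probability of more than $\rho n$ failures is at most $2^n\epsilon_L^{\rho n/J}$. For $L$ large enough this vanishes as $n\to\infty$, and the path then follows the segment from $0$ to $nLw$ to within $O(\rho nL)$. Since $\rho$ is arbitrary, $w\in\Gamma$. Applying this to $g_L+g'_L$ shows that $\Gamma$ is convex. Note that at fixed $\rho$ the path can be taken to have $O(n)$ steps. The construction also survives a small change of $F$, because $\epsilon_L$ is continuous in $F$.

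For general $p$, take $g\in\Gamma$ such that the spatial part of $g+\lambda w$ has norm at least $3R$ for all $\lambda\geq0$. A large multiple of $f$ will do. Perform $n$ rounds, each consisting of the move $w_L$ if available, followed by $g_L$. Stop trying $w_L$ after $\lfloor pn/2\rfloor$ successes. For large $L$ the trials examine disjoint boxes, so this quota is filled with probability tending to one as $n\to\infty$. The moves $g_L$ start from at most $n(n+1)$ possible positions, and at fixed $n$ they are all available with probability tending to one as $L\to\infty$. Letting $n$ grow slowly with $L$, the previous paragraph gives $g+pw/2\in\Gamma$. This vector can serve as a new $g$, so $g+kpw/2\in\Gamma$ for every $k\geq1$. Dividing by $k$ and letting $k\to\infty$ proves the claim.

It follows that, for fixed $R$ and $\rho$, with probability tending to one,
\begin{equation}
\begin{gathered}
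\text{every move made inside a box of radius $RL$}\\
\text{lies within $\rho L$ of $\Gamma$.}
\end{gathered}
\label{all}
\end{equation}
(For timed moves we take $t=L$.) Indeed, suppose that this fails with probability bounded below along a sequence of $L$. Divide the box into a bounded number of cells of side much smaller than $\rho L$. Some pair of cells is then joined by an offending move with probability bounded below. Adding free moves at both ends gives a deterministic move at distance at least $\rho L/2$ from $\Gamma$. Along a convergent subsequence this contradicts the claim.

From now on $\Gamma$ denotes the cone of untimed moves, and $\Gamma'$ that of timed ones. The definition of $\Gamma'$ and Eq.~(\ref{all}) show that $M_t/t$ converges in probability to
\begin{equation}
v(F,{\bf s})=\max\{\ell({\bf r}):({\bf r},1)\in\Gamma'\}.
\label{v}
\end{equation}
By Eq.~(\ref{dual}) this is the interface velocity. It is nondecreasing in $F$, and since $\|{\bf x}\|_1\leq1$ in Eq.~(\ref{v}),
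\begin{equation}
|v(F,{\bf s})-v(F,{\bf s}')|\leq|{\bf s}-{\bf s}'|.
\label{vlip}
\end{equation}
The construction with $O(n)$ steps shows that $v>0$ whenever $\ell>0$ somewhere on $\Gamma$, and that $v>0$ persists under small changes of $F$. As $v(0,{\bf s})=0$ and $v(1,{\bf s})=1$, the velocity vanishes exactly on a closed interval $[0,F_c({\bf s})]$ with $F_c({\bf s})<1$. Moreover, $F_c({\bf s})>0$ for $|{\bf s}|<1$. Indeed, the mean of $\sum e^{\mu\ell}$ over self-avoiding paths of $m$ steps is at most $[Fe^\mu+(2d+1)e^{-\mu(1-|{\bf s}|)}]^m$, which is summable for large $\mu$ and small enough $F$.

We now prove Eq.~(\ref{lower}). The idea is that opening all sites wetted at one instant is at least as good as lifting the entire future of the growth by one unit, at the price of one time step. Since a site is wetted only once, the gains from different instants add up in Russo's formula. Translation is used in a similar spirit in Durrett's bound on the edge speed of directed percolation~\cite{Durrett}, and conditioning on an explored set within Russo's formula is familiar from Ref.~\cite{DCT}.

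Let $B_u$ be the set reachable in at most $u$ steps from the half-line $\{(0,h):h\leq0\}$, and put $A_u=B_u\setminus B_{u-1}$. Deleting the first up step of a path, and raising the diodes before it, raises the starting point by one. Deleting the last up step, and lowering the diodes after it, lowers the endpoint by one (as in Ref.~\cite{DSW}). A path without up steps can be translated at will. Hence, in every configuration,
\begin{equation}
M_u=\max_{B_u}\ell,\qquad B_u\subset B_u+{\bf e}.
\label{down}
\end{equation}

Fix $1\leq u\leq t$, and let $M_{t+1}^{[u]}$ be the value of $M_{t+1}$ when all sites of $A_u$ are forced open. This operation does not alter $B_0,\dots,B_u$. Suppose that an optimal path uses new bonds, and that the last of them leaves ${\bf r}\in A_u$. The path needs at least $u$ steps to reach ${\bf r}$, so that part can be replaced by a path of $u$ steps in the original medium. One new bond therefore suffices, and
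\begin{equation}
M_{t+1}^{[u]}-M_{t+1}\leq\sum_{{\bf r}\in A_u}\bigl(M_{t+1}^{\bf r}-M_{t+1}\bigr).
\label{one}
\end{equation}

To bound the left side from below, condition on $B_0,\dots,B_u$ and on the states of the sites in $B_{u-1}$. This reveals nothing about the other sites. Let $Y$ be the highest level reached by paths of at most $t-u$ steps that start in $A_u$ and avoid $B_{u-1}$. A shortest path to a site outside $B_{u-1}$ is in $A_u$ after $u$ steps and avoids $B_{u-1}$ thereafter. Thus $M_t=\max(M_{u-1},Y)$.

Define $Y'$ in the same way from the lifted sets $A_u+{\bf e}$ and $B_{u-1}+{\bf e}$. By Eq.~(\ref{down}), its paths also visit only unexplored sites. Therefore {\it $Y'$ has the same conditional law as $Y+1$}. Once $A_u$ is opened, all of $A_u+{\bf e}$ is reached by time $u+1$, so that $M^{[u]}_{t+1}\geq\max(M_{u-1},Y')$. Writing $m_t=\langle M_t\rangle$, we get
\begin{equation}
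\begin{split}
\bigl\langle M^{[u]}_{t+1}\bigr\rangle&\geq\langle\max(M_{u-1},Y+1)\rangle\\
&\geq m_t+P(M_t>M_{u-1}).
\end{split}
\label{lift}
\end{equation}

The sets $A_u$ are disjoint. Summing Eqs.~(\ref{one}) and (\ref{lift}) over $u$, and using Eq.~(\ref{russo}), gives
\begin{equation}
\frac{1-F}{t}\,\frac{dm_{t+1}}{dF}\geq q_t-(m_{t+1}-m_t),
\label{diff}
\end{equation}
where $q_t=t^{-1}\sum_{u=1}^tP(M_t>M_{u-1})$. For $F>F_c({\bf s})$ we have $q_t\to1$, because $M_t/t\to v>0$. Divide Eq.~(\ref{diff}) by $1-F$, integrate over $[F',F'']\subset(F_c,1)$, and average over $1\leq t\leq T$. The last term telescopes, and bounded convergence as $T\to\infty$ yields
\begin{equation}
v(F'')-v(F')\geq\int_{F'}^{F''}\frac{1-v}{1-F}\,dF .
\label{int}
\end{equation}
For $W=(1-v)/(1-F)$ this says that $(1-F)\,dW=W\,dF-dv\leq0$ as a Stieltjes measure. Hence $W$ is nonincreasing, and $W(F)\leq W(F')\leq1/(1-F')$ for $F_c<F'<F$. Letting $F'\downarrow F_c$ completes the proof of {\bf (1)}.

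In the hard direction, Eq.~(\ref{lower}) gives $\theta\leq1$ in every dimension. The values measured in Ref.~\cite{TKD}, $0.63\pm0.04$ for $d=1$ and $0.72\pm0.04$ for $d=2$, respect this bound. Evaluating Eqs.~(\ref{lower}) and (\ref{vlip}) at the larger of two thresholds also gives
\begin{equation}
|F_c({\bf s})-F_c({\bf s}')|\leq|{\bf s}-{\bf s}'|.
\label{Flip}
\end{equation}
If one accepts the TKD scaling forms $\theta=\nu(z-\zeta)$ and $F_c(0)-F_c({\bf s})\propto|{\bf s}|^{1/\nu(1-\zeta)}$, these results read $\nu(z-\zeta)\leq1$ and $\nu(1-\zeta)\leq1$.

We turn to tilted interfaces, fixing $0<|{\bf s}|<1$ and writing $F_0=F_c({\bf s})$. What distinguishes this case is that {\it every long self-avoiding path descends at a finite rate}, even slightly above threshold. Precisely, there are $F_1>F_0$ and $c\in(0,1/2]$ such that, for all $F\leq F_1$ and all $m$,
\begin{equation}
P\left(\begin{gathered}\text{a self-avoiding $m$-step path}\\ \text{from the origin has }\Delta h\geq-cm\end{gathered}\right)\leq Ce^{-cm}.
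\label{descent}
\end{equation}

To prove this, put $a=|{\bf s}|$. At $F_0$ the velocity vanishes, so $\ell\leq0$ on $\Gamma$. Since $\Gamma$ is invariant under reflections and permutations of the components of ${\bf x}$, it lies in the region $h\leq-a|{\bf r}|$. Call a path a {\it piece} if it ends on first reaching distance $L$ from its start. A piece is {\it bad} if it descends by less than $aL/2$. Tile space with cubes of side $L$. By Eq.~(\ref{all}) with $\rho=a/4$, the probability $p_L$ that a bad piece starts in a given cube tends to zero. Fix $L$ so that $2\cdot3^{d+1}p_L^{a/8}<e^{-1}$. By continuity this remains true up to some $F_1>F_0$.

A self-avoiding path of $m$ steps splits into $n\geq m/(2L+1)^{d+1}-1$ pieces and a remainder. There are at most $3^{(d+1)n}$ sequences of starting cubes, and $2^n$ choices of which pieces are bad. The pieces use disjoint bonds. By the BK inequality, the probability that some path of $n$ pieces has more than $an/8$ bad ones is at most $e^{-n}$. Any other path has
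\[
\Delta h\leq L+\frac{an}{8}L-\frac{7n}{8}\,\frac{aL}{2}=L-\frac{5}{16}anL .
\]
Summing over $n$ and choosing $c$ small proves Eq.~(\ref{descent}).

This estimate justifies the ballistic fronts assumed by TKD. A site first reached from the origin at time $t$ is the end of a self-avoiding path of $t$ steps. Except with probability $Ce^{-ct}$, all such sites have $h<-ct$. Those within $o(t)$ of the plane $h={\bf s}\cdot{\bf x}$ therefore satisfy $-{\bf s}\cdot{\bf x}\geq ct-o(t)$, while trivially $|{\bf x}|\leq t$. They lie downhill at a distance of order $t$, which is the precise sense in which $z_\parallel=1$. Equation~(\ref{descent}) also gives $v(F_1,0)=0$, so that $F_c({\bf s})<F_c(0)$ for every nonzero tilt.

The upper bound on $v$ needs a further idea. Closing one site of an optimal path lowers its continuation into a different part of the medium, where it may no longer exist. We get around this by lowering the medium along with the path. Given an integer $K\geq1$, call a path {\it regular} if every stretch of $m$ consecutive steps has
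\begin{equation}
\Delta h\leq K-cm .
\label{reg}
\end{equation}
Because $c\leq1/2$, two regular paths joined by at least $2K$ diodes form a regular path. For $k\geq K$, let $X(k)$ be the maximum of ${\bf s}\cdot{\bf x}$ over the endpoints of regular paths from the origin to height $-k$. Such paths have at most $(k+K)/c$ steps and stay between heights $-k-K$ and $K$. Cover this range with at most $4k/K$ slabs $b-K<h\leq b$, where $b\leq K$ is a multiple of $K$. We claim that, {\it given the medium above a slab, changing the contents of the slab alters the conditional mean of $X(k)$ by at most $CK$.}

Consider an optimal path. If it never reaches a height $\leq b$, it uses only the medium above the slab and needs no modification. Otherwise let ${\bf r}_1$ be its first site with $h\leq b$, and ${\bf r}_2$ its last site with $h\geq b-K$. The up bonds before ${\bf r}_1$ start above the slab, and those after ${\bf r}_2$ start below it. The stretch in between has $\Delta h\geq-K$. By Eq.~(\ref{reg}) it has at most $2K/c$ steps, and $\Delta h\leq K$.

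Now refill the slab arbitrarily, lower the medium beneath it by $D=\lceil3K/c\rceil$, and fill the gap with independent sites. The medium beneath the slab keeps its law. The site ${\bf r}_2-D{\bf e}$ lies at least $2K/c$ below ${\bf r}_1$, so it can be reached from ${\bf r}_1$ by diodes alone, and at least $2K$ of them are used. Continuing along the lowered path gives a regular path to height $-k-D$, with the same final ${\bf x}$ as before. Stopping it on its first visit to height $-k$ discards at most $(D+K)/c$ steps. The new value of $X(k)$ is thus at least the old one minus $CK$. Both fillings of the slab were arbitrary, so the claim follows.

The claim controls both the fluctuations of $X(k)$ and its dependence on $F$. Revealing the slabs from the top down, Azuma's inequality gives
\begin{equation}
P\bigl(X(k)\geq\langle X(k)\rangle+y\bigr)\leq e^{-y^2/CkK}.
\label{azuma}
\end{equation}
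In the second form of Eq.~(\ref{russo}), only the up bonds of one chosen optimal path contribute. There are at most $2K/c$ of them in a slab. Closing one costs no more than closing the whole slab, which costs at most $CK$ on average. Summing over slabs, for $F\geq F_0>0$ we find
\begin{equation}
\frac{d\langle X(k)\rangle}{dF}\leq CkK .
\label{deriv}
\end{equation}
Finally,
\begin{equation}
\langle X(k)\rangle\leq k+3K\qquad\text{at }F=F_0 .
\label{mean}
\end{equation}
To see this, follow an optimal path, take $3K$ steps straight down, and repeat. Successive rounds use disjoint ranges of height and take a bounded time. They raise the level by independent copies of $X(k)-k-3K$. A positive mean would contradict $v(F_0,{\bf s})=0$.

Take $K=\lceil A\ln t\rceil$. A stretch violating Eq.~(\ref{reg}) has $m>K/2$ and $\Delta h\geq-cm$. By Eq.~(\ref{descent}), all self-avoiding paths of at most $t$ steps from the origin are therefore regular, except with probability $Ct^{d+1}e^{-cK/2}$. A regular path ending above height $-K$ has at most $2K/c$ steps, and so its level is at most $2K/c$. One ending at height $-k$, with $K\leq k\leq t$, has level at most $X(k)-k$. We apply Eqs.~(\ref{azuma})--(\ref{mean}) with $y=A\sqrt t\,K$, and sum over $k$. If the constant $A$ is large enough, then for all large $t$,
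\begin{equation}
P\bigl(M_t>C\sqrt t\ln t\bigr)\leq t^{-2d-3}\quad\text{for }F\leq F_0+t^{-1/2}.
\label{window}
\end{equation}
(Forces below $F_0$ are included by monotonicity.) Since $0\leq M_t\leq t$, Eq.~(\ref{dual}) shows that the root mean square of $h({\bf x},t)-{\bf s}\cdot{\bf x}$ at threshold is $O(\sqrt t\ln t)$. This is the bound on the width in {\bf (3)}.

It remains to pass from time $t$ to infinite times, as is done for convergence rates in first-passage percolation~\cite{Rate}. Cut a self-avoiding path of at most $jt^2$ steps into at most $jt$ segments of at most $t$ steps. Call a segment exceptional if it raises the level by more than the amount $C\sqrt t\ln t$ in Eq.~(\ref{window}). The starting points ${\bf r}_1,\dots,{\bf r}_j$ of $j$ exceptional segments satisfy $\sum_i|{\bf r}_i-{\bf r}_{i-1}|\leq jt^2$, with ${\bf r}_0=0$. The number of such sequences is at most
\[
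e^j\Bigl(\sum_{\bf r}e^{-|{\bf r}|/t^2}\Bigr)^j\leq(Ct^{2d+2})^j .
\]
By the BK inequality, the probability that some path has $j$ exceptional segments is at most $(C/t)^j$. For large $t$ this vanishes as $j\to\infty$. Outside this event $M_{jt^2}\leq jt\,(C\sqrt t\ln t+1)$, because no segment gains more than $t$. Hence $v\leq Ct^{-1/2}\ln t$ for $F\leq F_0+t^{-1/2}$. The choice $t=\lfloor\delta^{-2}\rfloor$ proves Eq.~(\ref{upper}).

To obtain the remaining statements, define for $F\leq F_1$
\[
\gamma(F)=\max\{{\bf s}\cdot{\bf x}:({\bf x},-1)\in\Gamma\}.
\]
By Eq.~(\ref{descent}), $\Gamma$ lies in the region $h\leq-c|{\bf r}|$, so $\gamma$ is finite. It is also nondecreasing in $F$. For $0\leq\lambda\leq1/|{\bf s}|$,
\begin{equation}
c\,(\lambda\gamma-1)_+\leq v(F,\lambda{\bf s})\leq(\lambda\gamma-1)_+ ,
\label{gamma}
\end{equation}
where $y_+=\max(y,0)$. For the upper bound, each ${\bf r}$ in Eq.~(\ref{v}) belongs to $\Gamma$ and has $-1\leq h\leq0$, so $h+\lambda{\bf s}\cdot{\bf x}\leq|h|(\lambda\gamma-1)$. For the lower bound, take the maximizing ${\bf x}$. With probability tending to one, a self-avoiding path ends within $o(L)$ of $L({\bf x},-1)$. By Eq.~(\ref{descent}) it has at most $L/c+o(L)$ steps, and it gains $(\lambda\gamma-1)L+o(L)$ in level.

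Equation~(\ref{gamma}) gives $\gamma(F_0)\leq1$, and $\gamma(F)>1$ for $F>F_0$. Suppose that $\gamma(F_0)<1$, and choose $\lambda>1$ with $\lambda\gamma(F_0)\leq1$ and $\lambda|{\bf s}|<1$. Then $v(F,\lambda{\bf s})$ would jump at $F_0$ from zero to at least $c(\lambda-1)$, contradicting Eq.~(\ref{upper}) for the slope $\lambda{\bf s}$. Thus $\gamma(F_0)=1$, and Eq.~(\ref{gamma}) at $F_0$ becomes Eq.~(\ref{tilt}). We also obtain
\[
v(F,{\bf s})\leq\gamma(F)-\gamma(F_0)\qquad(F_0\leq F\leq F_1),
\]
which is $O(\delta)$ if $\gamma$ is differentiable at $F_0$. A monotone function is differentiable almost everywhere, and rescaling ${\bf s}$ only multiplies $\gamma$ by a constant. This completes the proofs of {\bf (2)} and {\bf (3)}. Equation~(\ref{tilt}) shows in addition that $F_c$ decreases strictly along every ray from the hard direction.

We have defined $F_c$ through the velocity, but it is also the force below which each column comes to rest. If ${\bf s}\neq0$ and $F<F_c({\bf s})$, Eq.~(\ref{Flip}) provides $\lambda>1$ with $F\leq F_c(\lambda{\bf s})$. Apply Eqs.~(\ref{descent}) and (\ref{window}) at slope $\lambda{\bf s}$, together with the Borel--Cantelli lemma. Almost surely, all self-avoiding paths from the origin with a sufficiently large number $m$ of steps then have
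\[
\lambda\ell=(h+\lambda{\bf s}\cdot{\bf x})+(\lambda-1)h\leq C\sqrt m\ln m-(\lambda-1)cm<0 ,
\]
so $M_t$ stays bounded. For ${\bf s}=0$ and $F<F_c(0)$, the same conclusion follows from Eq.~(\ref{descent}), applied to a small tilt whose threshold exceeds $F$.

To conclude, the velocity in the TKD model rises at least linearly above threshold, at every slope and in every dimension, with an explicit amplitude. For tilted interfaces the exponents $\theta=1$ and $z_\parallel=1$ are now proved, and the growth exponent is at most $1/2$, the value predicted for $d=1$. We have not established the KPZ roughness exponents predicted for $d\geq2$, nor the strict inequality $\theta<1$ seen numerically in the hard direction in low dimensions. We expect that the logarithm in Eq.~(\ref{upper}) can be removed at all tilts, as a similar one was for distances in supercritical percolation~\cite{CD}. The proofs concern the lattice model. To the extent that it represents its universality class, $\theta\leq1$ is a constraint on any simulation or field theory of anisotropic depinning.

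\end{document}
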